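\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\a{{\alpha}}
\def\SS{{\mathfrak S}}
\def\cA{{\mathcal A}}
\def\cF{{\mathcal F}}
\def\cX{{\mathcal X}}
\def\bh{{\mathbf h}}
\def\bw{{\mathbf w}}

\begin{document}

\title[Gaps of prime multiples and prime fractions]{Gaps of prime multiples of an angle and of fractions with prime denominator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the gap distribution of two families of points on the circle built from the primes. The first consists of the points $p\a \bmod 1$ with $p\le N$. Walker showed that its pair correlation fails to be Poissonian for almost every $\a$. We prove that there are nevertheless real numbers $\a$ for which the correlations of all orders are Poissonian and the gaps are exponentially distributed. These numbers form a set of Hausdorff dimension one in every interval. For almost every $\a$, the same conclusions hold along a set of $N$ of logarithmic density one. The second family consists of the fractions with prime denominator, and we show that it is Poissonian as well. The proofs use consecutive Farey denominators, which are coordinates on a transversal to the horocycle flow, to turn the correlations into systems of linear equations in primes.
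\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the spacing of points on the circle that are defined by primes. A set $\cX\subset\R/\Z$ of $n$ points cuts the circle into arcs of lengths $g_1,\dots,g_n$. We record the \emph{normalized gaps} in the probability measure
$$\eta(\cX)=\frac1n\sum_{i=1}^n\delta_{ng_i}.$$
The \emph{gap distribution} of a sequence of such sets, with $n\to\infty$, is the weak limit of these measures when there is one.

Finer information is carried by the \emph{correlations}. Let $\widetilde\cX\subset\R$ be the preimage of $\cX$. For $k\ge1$ and $f\in C_c(\R^k)$ put
$$R_k(f;\cX)=\frac1n\sum_{x_0,\dots,x_k} f\big(n(x_1-x_0),\dots,n(x_k-x_0)\big),$$
where $x_0,\dots,x_k$ are distinct points of $\widetilde\cX$ and $x_0\in[0,1)$. The case $k=1$ is the pair correlation. A sequence of sets is \emph{Poissonian} if $R_k(f;\cX)\to\int f$ for all $k$ and $f$. Its gap distribution is then $e^{-t}\,dt$ (Lemma \ref{gaps}), as for independent uniform points.

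With $\a$ irrational and $p$ always denoting a prime, the sets we study are
$$\cA_N(\a)=\{p\a \bmod 1: p\le N\},\qquad \cF_Q=\{a/p: p\le Q,\ 0<a<p\}.$$

\subsection{Motivations for Poisson statistics}
By Vinogradov's theorem, $\cA_N(\a)$ equidistributes for every irrational $\a$. Equidistribution says little about gaps: the points $n\a$, $n\le N$, also equidistribute, and their gaps take at most three values. It is natural to ask whether restricting $n$ to the primes destroys this rigidity.

Walker \cite{Wa} proved that for almost every $\a$ the pair correlation of $\cA_N(\a)$ is \emph{not} Poissonian. Larcher and Stockinger \cite{LS} conjectured, for general integer sequences, that failure for almost every $\a$ forces failure for every $\a$. Hauke \cite{Ha} disproved this using rough numbers, that is, integers without small prime factors. The question for the primes themselves remained. To our knowledge it was open whether there is a single $\a$ for which $\cA_N(\a)$ has Poissonian pair correlation, or exponentially distributed gaps.

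\subsection{Main results}
Our first theorem answers this question for correlations of every order.

\begin{thm}\label{ThmDim}
There are real numbers $\a$ for which $\cA_N(\a)$ is Poissonian as $N\to\infty$, and hence has gap distribution $e^{-t}\,dt$. The set of such $\a$ has Hausdorff dimension $1$ in every interval.
\end{thm}

By Walker's theorem this set has measure zero. For typical $\a$ the failure is confined to a sparse set of scales.

\begin{thm}\label{ThmAE}
\begin{enumerate}
\item For almost every $\a$ there is a set of integers $N$ of logarithmic density $1$ along which $\cA_N(\a)$ is Poissonian.
\item For all $k$ and $f$, the function $\a\mapsto R_k(f;\cA_N(\a))$ converges to $\int f$ in measure on $[0,1]$.
\item For almost every $\a$ there is a sequence of $N$ along which $\eta(\cA_N(\a))\to\delta_0$.
\end{enumerate}
\end{thm}

Our second family involves no parameter and no exceptional set.

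\begin{thm}\label{ThmFarey}
The sets $\cF_Q$ are Poissonian as $Q\to\infty$. In particular, their gap distribution is $e^{-t}\,dt$.
\end{thm}

The first two theorems rest on a criterion with one Diophantine and one arithmetic hypothesis. For the Diophantine one, put
$$D(\a,N)=\min_{a/q}\ \frac{\varphi(q)}{q}\,\max\left\{\frac{q}{\pi(N)},\ N|q\a-a|\right\},$$
where $a/q$ runs over reduced fractions. The arithmetic one concerns the arc between consecutive Farey fractions that contains $\a$. We call the arc \emph{$k$-regular} if the Hardy--Littlewood formula holds for the patterns of $k+1$ primes generated by its two denominators (Definition \ref{regular}).

\begin{thm}\label{ThmCriterion}
\begin{enumerate}
\item For all $k\ge1$ and $A>0$, the Farey arcs of order $Q$ in $[0,1]$ that are not $k$-regular have total length $O_{k,A}((\log Q)^{-A})$.
\item Let $N_i\to\infty$, let $\a_i\in[0,1]$ be irrational, and let $Q_i$ be the power of $2$ with $Q_i\le N_i<2Q_i$. Suppose that $D(\a_i,N_i)\to\infty$. Suppose also that, for each $k$ and all large $i$, the arc of order $Q_i$ containing $\a_i$ is $k$-regular. Then the sets $\cA_{N_i}(\a_i)$ are Poissonian.
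\end{enumerate}
\end{thm}

\subsection{Why the primes are a difficult case}
For a given $\a$, the pair correlation of $\cA_N(\a)$ is a sum over about $\log N$ shifts $h$ of the number of prime pairs $(p,p+h)$. Each term is a problem of twin prime type. The usual remedy is to average over $\a$, but the set in Theorem \ref{ThmDim} is null.

The way out is that the two hypotheses of Theorem \ref{ThmCriterion} fail at very different rates. The Diophantine one fails at the scale $N=2^j$ with probability about $1/j$. It therefore fails infinitely often for almost every $\a$, but avoiding it at the first $j$ scales costs only about a power of $j$ in measure. The arithmetic one fails with probability smaller than every power of $j$, so it can be avoided at the same time. The argument is ineffective, and we do not exhibit any particular $\a$.

\subsection{Some history of gap problems}
Rudnick and Sarnak \cite{RS} proved that $n^d\a$, $d\ge2$, has Poissonian pair correlation for almost every $\a$. Correlations of all orders are known in few cases. These include almost all dilates of lacunary sequences \cite{RZ}, the sequence $n^2\a$ along special scales \cite{RSZ}, and the slowly growing sequences of Lutsko and Technau \cite{LT}. The work closest to Theorem \ref{ThmDim} is Hauke's \cite{Ha}, which treats rough numbers and badly approximable $\a$. There the tuples can be counted by a sieve. Our Proposition \ref{Gal1} is an analogue of Gallagher's average of the singular series \cite{Ga}, and is close in spirit to Hauke's equidistribution results for Bohr sets.

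The gap distribution of all Farey fractions was found by Hall \cite{Hall}, and is not exponential. For prime denominators, Xiong and Zaharescu \cite{XZ} proved the case $k=1$ of Theorem \ref{ThmFarey}.

The transversal in Section 2 comes from the study of slope gaps. Athreya and Cheung \cite{AC} identified the map of Boca, Cobeli and Zaharescu \cite{BCZ} on Farey denominators as a return map of the horocycle flow. Sanchez \cite{Sa} extended their transversal to affine lattices, and computed gap distributions by writing the nearby lattice points explicitly in four coordinates on it. Three of the four correspond to our integer variables, and the integers that must be prime are \emph{linear} forms in them. This brings in the theory of linear equations in primes of Green, Tao and Ziegler \cite{GT,GTZ}, in the quantitative form due to Leng \cite{Le}. The relation between $n\a \bmod 1$ and the space of lattices also appears in \cite{MS}. The return map is now known to be mixing \cite{CQ,ABB}, but we do not use this.

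\subsection{Organization of the paper}
Section 2 recalls the results we cite, introduces the transversal, and states two averages of singular series. Section 3 counts prime patterns in the coordinates of the transversal. Section 4 proves the theorems above. The two averages are computed in the appendix.

Implied constants may depend on $k$, on the test function, and on exponents such as $A$ and $s$. We write $\rho(q)=q/\varphi(q)$, and recall that $\rho(q)\ll\log\log 3q$.

\section{Preparing the ground}

\subsection{On Gowers norms and the primes}
Let $M$ be prime. The Gowers norms $\|f\|_{U^s}$ of a function on $\F_M$ are nondecreasing in $s$. For $s\ge2$ they bound every Fourier coefficient of $f$, and they are unchanged when $f$ is multiplied by an additive character. If $\psi_0,\dots,\psi_m$ are nonzero linear forms on $\F_M^d$, no two of them proportional, then
\begin{equation}\label{vN}
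\Big|\E_{x\in\F_M^d}\prod_{t=0}^m f_t(\psi_t(x))\Big|\le\|f_0\|_{U^m}\prod_{t=1}^m\|f_t\|_\infty .
\end{equation}
This is the generalized von Neumann inequality; see \cite{GT} and \cite[Section 2]{GW}.

Let $\Lambda$ be the von Mangoldt function. Given $X\ge3$, put $z=\exp((\log X)^{1/10})$. Let $\Lambda_\sharp(n)=\prod_{p<z}(1-1/p)^{-1}$ if $n$ has no prime factor below $z$, and $\Lambda_\sharp(n)=0$ otherwise. The following theorem is our one deep input.

\begin{thm}[Leng \cite{Le}]\label{Leng}
Let $s\ge2$ and $A>0$, and let $M$ be a prime with $2^sX<M\le2^{s+1}X$. Regarding $[1,X]\cap\Z$ as a subset of $\F_M$, we have
$$\|(\Lambda-\Lambda_\sharp)1_{[1,X]}\|_{U^s}\ll_{s,A}(\log X)^{-A}.$$
\end{thm}

Leng's proof uses the inverse theorem of Leng, Sah and Sawhney \cite{LSS} and the framework of Tao and Ter\"av\"ainen \cite{TT}. In that framework the model $\Lambda_\sharp$ first carries a correction for a possible Siegel zero. The correction is removed by \cite{TT} and Siegel's theorem, which makes the constant ineffective.

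\subsection{Reducing gaps to correlations}
The following deduction is standard.

\begin{lem}\label{gaps}
A Poissonian sequence of sets has gap distribution $e^{-t}\,dt$.
\end{lem}

\begin{proof}
By approximation from above and below, $R_k(1_{[0,t]^k};\cX)\to t^k$. Choose $x_0\in\cX$ uniformly, and let $Z$ be the number of points in $(x_0,x_0+t/n]$. The $k$th factorial moment of $Z$ is $R_k(1_{[0,t]^k};\cX)$, so $Z$ tends in law to a Poisson variable of mean $t$. Finally, $\eta(\cX)((t,\infty))$ is the probability that $Z=0$.
\end{proof}

\subsection{From correlations to a transversal}
Put
$$H_s=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad g_{x,y}=\begin{pmatrix}x&y\\0&1/x\end{pmatrix},\qquad \Delta=\{(x,y)\in(0,1]^2:x+y>1\}.$$
The lattices $g_{x,y}\Z^2$ with $(x,y)\in\Delta$ form a transversal to the horocycle flow $H_s$, with return time $1/(xy)$ \cite{AC}. As $\a$ increases, the lattice
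$$\{(h/Q,\ Q(m-h\a)):h,m\in\Z\}$$
moves along a closed horocycle. It meets the transversal exactly when $\a$ is a fraction with denominator at most $Q$.

Let $a/q<a'/q'$ be consecutive such fractions. We call $[a/q,a'/q']$ a \emph{Farey arc of order $Q$}. We need the following classical facts.
\begin{itemize}
\item We have $a'q-aq'=1$, so the arc has length $1/(qq')$.
\item The map from arcs in $[0,1]$ to pairs $(q,q')$ is a bijection onto the coprime pairs in $Q\Delta$. In particular $\max(q,q')>Q/2$.
\end{itemize}
For $\a$ in the arc, the lattice above is $H_sg_{q/Q,q'/Q}\Z^2$ with $s=Q^2(\a-a/q)$. The multiples of $\a$ near $n\a$, for $1\le n\le Q$, correspond to its translate by $(n/Q,0)$. This affine lattice is the point of Sanchez's transversal \cite{Sa} with coordinates $(q/Q,q'/Q,s,n/Q)$.

Every $(h,m)\in\Z^2$ can be written as $u(q,a)+v(q',a')$, where
\begin{equation}\label{uv}
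u=q'(h\a-m)-h(q'\a-a'),\qquad v=h(q\a-a)-q(h\a-m).
\end{equation}
So the neighbors of $n\a$ are the points $(n+uq+vq')\a$ with $u,v$ small. Likewise, the neighbors of $a/q$ have denominators $uq+vq'$ with $u,v$ small.

\subsection{Singular series}
For $\bh=(h_0,\dots,h_k)\in\Z^{k+1}$, let $\beta_p(\bh)$ be $(1-1/p)^{-k-1}$ times the proportion of $n\in\F_p$ for which every $n+h_i$ is nonzero. For $\bw=(w_0,\dots,w_k)$ with $w_i=(u_i,v_i)\in\Z^2$, let $\beta_p(\bw)$ be $(1-1/p)^{-k-1}$ times the proportion of $(q,q')\in\F_p^2$ for which every $u_iq+v_iq'$ is nonzero.

We call $\bh$ \emph{nondegenerate} if its entries are distinct. We call $\bw$ nondegenerate if its entries are primitive and pairwise non-proportional. In these cases we put $\SS=\prod_p\beta_p$. Let $\nu_p$ be the number of residues modulo $p$ among the $h_i$, or the number of lines in $\F_p^2$ spanned by the $w_i$. Then
$$\beta_p(\bh)=\Big(1-\frac{\nu_p}p\Big)\Big(1-\frac1p\Big)^{-k-1},\qquad \beta_p(\bw)=\Big(1-\frac{\nu_p-1}p\Big)\Big(1-\frac1p\Big)^{-k}.$$
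With $t_p=k+1-\nu_p$, both formulas give
\begin{equation}\label{beta}
\beta_p\le\exp\big(t_p/p+O(p^{-2})\big),\qquad\text{with equality for }p>2k+2.
\end{equation}
Moreover, $t_p$ is at most the number of pairs $i<j$ for which $p$ divides $h_i-h_j$, respectively $\det(w_i,w_j)$. If these integers are at most $X$ in absolute value, it follows that
\begin{equation}\label{tail}
\SS\ll(\log X)^{O(1)},\qquad \prod_{p\ge z}\beta_p=1+O\big((\log X)/z\big).
\end{equation}

We need the mean value of $\SS$ in two settings. For the first, put $P=\pi(N)$ and $\ell=N/P\sim\log N$, and consider the lattice
$$\Gamma=\{(h/N,\ P(h\a-m)):h,m\in\Z\}$$
of covolume $1/\ell$. For $\gamma\in\Gamma$ we write $h(\gamma)$ for the integer $h$. For large $N$, the map $\gamma\mapsto h(\gamma)$ is injective on any fixed bounded set.

\begin{prop}\label{Gal1}
Let $N\to\infty$, with $\a$ allowed to vary, and suppose that $D(\a,N)\to\infty$. Then $\Gamma$ has $O(\ell)$ points in any fixed bounded set. For $F\in C_c((\R^2)^k)$,
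$$\ell^{-k}\sum_{\gamma_1,\dots,\gamma_k}F(\gamma_1,\dots,\gamma_k)\,\SS\big(0,h(\gamma_1),\dots,h(\gamma_k)\big)\longrightarrow\int F,$$
where the sum is over distinct nonzero points of $\Gamma$.
\end{prop}

For the second, let $\lambda>0$, $f\in C_c(\R^k)$ and $(x,y)\in\Delta$. For $w=(u,v)$ put $\xi(w)=ux+vy$ and $\tau(w)=v/(\lambda x)$. Define
$$G_\bw(x,y)=f\left(\frac{\tau(w_1)}{\xi(w_1)},\dots,\frac{\tau(w_k)}{\xi(w_k)}\right)$$
if $\xi(w_i)\in(0,1]$ for $1\le i\le k$, and $G_\bw(x,y)=0$ otherwise.

\begin{prop}\label{Gal2}
As $\lambda\to\infty$,
$$\lambda^{-k}\int_\Delta\sum_\bw\SS(\bw)\,G_\bw(x,y)\,dx\,dy\longrightarrow2^{-k-1}\int f,$$
where the sum is over nondegenerate $\bw$ with $w_0=(1,0)$.
\end{prop}

\section{Prime patterns in the coordinates of the transversal}

In this section $Q$ is large, $L=\log Q$, $X=2Q$ and $s=4k+3$. The prime $M\asymp Q$ is as in Theorem \ref{Leng}.

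\begin{defn}\label{regular}
A pair $(q,q')\in[1,Q]^2$ is \emph{$k$-regular} if
\begin{equation}\label{HL}
\Big|\sum_{n\in I}\prod_{i=0}^k\Lambda(n+h_i)-\SS(\bh)\,|I|\Big|\le\frac QL
\end{equation}
whenever $h_0,\dots,h_k$ are distinct integers of the form $uq+vq'$ with integers $|u|,|v|\le L^2$, and $I$ is an interval of integers with $I+h_i\subset[1,X]$ for all $i$. A Farey arc is $k$-regular if its pair of denominators is.
\end{defn}

\subsection{On the model $\Lambda_\sharp$}
By a \emph{box} we mean a product of two intervals of integers.

\begin{lem}\label{model}
Let $A>0$.
\begin{enumerate}
\item If $\bh$ is nondegenerate and $I$ is an interval of integers with $I+h_i\subset[1,X]$ for all $i$, then
$$\sum_{n\in I}\prod_i\Lambda_\sharp(n+h_i)=\SS(\bh)|I|+O(QL^{-A}).$$
\item If $\bw$ is nondegenerate with coordinates at most $L^2$ in absolute value, and $J\subset[1,Q]^2$ is a box, then
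$$\sum_{(q,q')\in J}\prod_i\Lambda_\sharp(u_iq+v_iq')=\SS(\bw)|J|+O(Q^2L^{-A}).$$
\end{enumerate}
\end{lem}

\begin{proof}
If some $\beta_p$ vanishes, then $p\le k+1<z$, and the sum and $\SS$ are both zero. Otherwise we sift by the primes below $z$. The proportion of residues removed at $p$ is at most $\min\{(k+1)/p,\,1-p^{-2}\}$, so the sieve has dimension $k+1$. The remainder at a squarefree modulus $d$ is $O(d)$ in (1) and $O(Qd+d^2)$ in (2).

Apply the fundamental lemma of the sieve \cite[Chapter 6]{IK} with level $X^{1/4}=z^\sigma$, where $\sigma=\frac14(\log X)^{9/10}$. It gives the expected main term with relative error $O(e^{-\sigma})$, plus the sum of the remainders up to the level. That sum is $O(Q^{1/2})$ in (1) and $O(Q^{3/2})$ in (2). After normalization the main term is $|I|$ or $|J|$ times $\prod_{p<z}\beta_p$. Now use \eqref{tail}.
\end{proof}

To replace $\Lambda_\sharp$ by $\Lambda$, we write the difference of the two products as a telescoping sum of $k+1$ products. Each has factors $f_0,\dots,f_k$, one of which is $\Lambda-\Lambda_\sharp$, while the others are $\Lambda$ or $\Lambda_\sharp$. We restrict each $f_i$ to $[1,X]$ and regard it as a function on $\F_M$. Then every $f_i$ is $O(L)$.

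\subsection{On multiples of $\a$}

\begin{prop}\label{irregular}
For every $A>0$, all but $O(Q^2L^{-A})$ pairs in $[1,Q]^2$ are $k$-regular.
\end{prop}

\begin{proof}
Fix distinct vectors $(u_i,v_i)$, $0\le i\le k$, with coordinates at most $L^2$ in absolute value, and fix one term of the telescoping sum. There are $O(L^{4k+4})$ such choices. For $q,q'\in\F_M$ put
$$g_{q,q'}(n)=\prod_{i=0}^kf_i(n+u_iq+v_iq').$$
Expanding the $U^2$ norm gives
$$\E_{q,q'}\|g_{q,q'}\|_{U^2}^4=\E_{n,q,q',x_1,x_2}\prod_{i=0}^k\ \prod_{\omega\in\{0,1\}^2}f_i(n+u_iq+v_iq'+\omega_1x_1+\omega_2x_2).$$
These $4k+4$ linear forms are distinct modulo $M$, and each has coefficient $1$ in $n$. So no two are proportional. By \eqref{vN} and Theorem \ref{Leng}, the average is $O(L^{-B})$ for every $B$.

Apply Markov's inequality and sum over the choices. Outside a set of $O(Q^2L^{-A})$ pairs, we have $\|g_{q,q'}\|_{U^2}\le L^{-3}$ for every choice. The Fourier coefficients of the indicator of an interval in $\F_M$ have $\ell^1$ norm $O(L)$. So for such a pair,
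$$\sum_{n\in I}g_{q,q'}(n)\ll QL^{-2}$$
for all intervals $I$ of length at most $X$. If $I$ and $\bh$ are as in Definition \ref{regular}, all arguments $n+h_i$ lie in $[1,X]$, so reduction modulo $M$ does not change the sum. Together with Lemma \ref{model}(1), this gives \eqref{HL} for large $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}(1)]
An arc whose smaller denominator is $q$ has length at most $2/(qQ)$, and there are at most $2q$ such arcs. So the arcs with $q\le QL^{-A}$ have total length at most $4L^{-A}$. Every other arc has length at most $2L^A/Q^2$. Apply Proposition \ref{irregular} with exponent $2A$.
\end{proof}

\subsection{On fractions}
Here there are only two variables, and no pairs are discarded. An estimate of this kind with relative error $o(1)$ is due to Bienvenu \cite{Bi}.

\begin{prop}\label{twovar}
Let $\bw$ and $J$ be as in Lemma \ref{model}(2), and suppose that each form $\psi_i=u_iq+v_iq'$ maps $J$ into $[1,X]$. Then for every $A>0$,
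$$\sum_{(q,q')\in J}\prod_{i=0}^k\Lambda(u_iq+v_iq')=\SS(\bw)|J|+O(Q^2L^{-A}).$$
\end{prop}

\begin{proof}
Consider one term of the telescoping sum. Expand $1_J$ in characters of $\F_M^2$; the coefficients have $\ell^1$ norm $O(L^2)$. Since $0<|\det(w_i,w_j)|<M$, the forms are pairwise non-proportional modulo $M$. In particular, each character is a character of $\psi_0$ times a character of $\psi_1$. Absorbing these in $f_0$ and $f_1$ changes neither sup norms nor $U^s$ norms. By \eqref{vN} and Theorem \ref{Leng}, the term is $O(Q^2L^{-A})$. Lemma \ref{model}(2) gives the main term.
\end{proof}

\section{Exceptional sets and gap distributions}

\subsection{The criterion}

\begin{proof}[Proof of Theorem \ref{ThmCriterion}(2)]
We drop the index $i$ and put $L=\log Q\sim\ell$. Let $f$ be supported in $[-C,C]^k$. For large $N$,
\begin{equation}\label{Rk}
R_k(f;\cA_N(\a))=\frac1P\sum_{\gamma_1,\dots,\gamma_k}f(y_1,\dots,y_k)\,\pi(N;\bh).
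\end{equation}
Here the $\gamma_i=(x_i,y_i)$ are distinct nonzero points of $\Gamma\cap([-1,1]\times[-C,C])$, and $\bh=(0,h(\gamma_1),\dots,h(\gamma_k))$. The number $\pi(N;\bh)$ counts the $n$ for which every $n+h_i$ is a prime at most $N$.

Let $[a/q,a'/q']$ be the arc containing $\a$, so that $|q\a-a|<1/q'$ and $|q'\a-a'|<1/q$. The larger denominator exceeds $N/4$. Testing $D$ on the endpoint with the smaller denominator gives
$$D(\a,N)\le\max\{\min(q,q')/P,\ 4\}.$$
Hence $q,q'\ge P$ for large $N$. If $|h|\le N$ and $|h\a-m|\le C/P$, then \eqref{uv} gives $u,v=O(\ell)$. So \eqref{HL} applies to every $\bh$ in \eqref{Rk}.

The integers $n$ with all $n+h_i\in[1,N]$ form an interval of $N\theta(x_1,\dots,x_k)$ integers, where
$$\theta(x_1,\dots,x_k)=\big|\{t\in[0,1]:t+x_i\in[0,1]\text{ for all }i\}\big|.$$
The function $\theta$ is continuous, has compact support, and has integral $1$. Discard the $O(NL^{-k-2})$ values of $n$ for which some $n+h_i<NL^{-k-2}$. On the remaining interval, every prime $n+h_i$ has logarithm $(1+o(1))L$. Proper prime powers contribute $O(N^{2/3})$ to the sum in \eqref{HL}. Therefore
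$$\pi(N;\bh)=\frac N{L^{k+1}}\Big(\SS(\bh)\big(\theta(x_1,\dots,x_k)+o(1)\big)+o(1)\Big),$$
uniformly in $\bh$.

Insert this in \eqref{Rk}. By Proposition \ref{Gal1}, the sum of $\SS(\bh)+1$ over the tuples that occur is $O(\ell^k)$. So the error terms contribute $o(1)$. The same proposition, with $F=\theta(x_1,\dots,x_k)f(y_1,\dots,y_k)$, shows that the main term tends to $\int f$.
\end{proof}

It is convenient to combine the conditions for different $k$. By Theorem \ref{ThmCriterion}(1) and a diagonal argument, there is a nondecreasing integer function $\kappa(j)\to\infty$, with $\kappa(j)\le\log j$, that has the following property. Let $B_j$ be the union of the arcs of order $2^j$ that fail to be $k$-regular for some $k\le\kappa(j)$. Then for all large $j$,
\begin{equation}\label{Bj}
|B_j|\le j^{-\kappa(j)}.
\end{equation}

\subsection{Typical angles}

\begin{proof}[Proof of Theorem \ref{ThmAE}]
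Put $K=(\log N)^{1/4}$, and suppose that a fraction $a/q$ shows $D(\a,N)<K$. Then $\varphi(q)<KP$, which forces $q\le N$ for large $N$. Hence $q\ll KP\log\log N$ and $|q\a-a|\ll K(\log\log N)/N$. Summing over $q$, we get
\begin{equation}\label{Dsmall}
\big|\{\a\in[0,1]:D(\a,N)<K\}\big|\ll\frac{K^2(\log\log N)^2}{\log N}\ll(\log N)^{-1/3}.
\end{equation}

(1) By \eqref{Bj} and the Borel--Cantelli lemma, almost every $\a$ lies in only finitely many $B_j$. By \eqref{Dsmall}, for almost every $\a$ the sum of $1/(N\log N)$ over those $N$ with $D(\a,N)<(\log N)^{1/4}$ converges. By Kronecker's lemma these $N$ have logarithmic density zero. Theorem \ref{ThmCriterion}(2) applies along the remaining $N$.

(2) Let $2^j\le N<2^{j+1}$. The irrational $\a\notin B_j$ with $D(\a,N)\ge K$ form a set whose measure tends to $1$. Theorem \ref{ThmCriterion}(2) applies to every sequence of points chosen from these sets, so the convergence is uniform on them.

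(3) This is the obstruction found by Walker. By Khintchine's theorem, for almost every $\a$ there are infinitely many $a/q$ with $|q\a-a|\le\varepsilon^2/(q\log q)$, where $\varepsilon=(\log\log q)^{-1/2}$. Take $N=\lfloor q(\log q)/\varepsilon\rfloor$, so that $P\sim q/\varepsilon$. Every point of $\cA_N(\a)$ is within $\varepsilon/q$ of a multiple of $1/q$. So after removing at most $q$ gaps, the others have total length at most $2\varepsilon$. Hence, for each $t>0$,
$$\eta(\cA_N(\a))((t,\infty))\le q/P+2\varepsilon/t\to0.\qedhere$$
\end{proof}

\subsection{Angles that are Poissonian at every scale}
Put $\psi(j)=\kappa(j)^{1/2}$. Let $E_j$ be the union of the intervals
$$\Big|\a-\frac aq\Big|\le\frac{\psi(j)\rho(q)^2}{jq^2}$$
over the reduced fractions $a/q$ with $2^{j-1}<q\le2^j$.

\begin{lem}\label{Dinf}
If $\a$ is irrational and lies in only finitely many $E_j$, then $D(\a,N)\to\infty$ as $N\to\infty$.
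\end{lem}

\begin{proof}
Fix a large $q_0$, and consider the quantity minimized in the definition of $D$. For $q\le q_0$ it tends to infinity with $N$, because $\a$ is irrational. For $q>N$ it is at least $\varphi(q)/P\gg\log N/\log\log N$. For $q_0<q\le N$, let $2^{j-1}<q\le2^j$. A maximum is at least the geometric mean, so the quantity is at least
$$\rho(q)^{-1}\big(\ell q|q\a-a|\big)^{1/2}\ge\big(\ell\psi(j)/j\big)^{1/2}\gg\psi(j)^{1/2}.$$
This is as large as we wish if $q_0$ is large.
\end{proof}

Let $\delta_j=2^{-2j-\lceil\log_2j\rceil}$. A \emph{$j$-cell} is a closed dyadic interval of length $\delta_j$.

\begin{lem}\label{local}
There is an absolute constant $C_0$ with the following property. For large $j$ and every interval $J$ with $|J|\ge j4^{-j}$, the $j$-cells in $J$ that meet $E_j$ have total length at most $C_0|J|\psi(j)/j$.
\end{lem}

\begin{proof}
For large $j$, the intervals making up $E_j$ have radius at most $4^{-j}$. So only fractions in the interval $J'$ with the same center as $J$ and three times its length matter. The cells meeting the interval around $a/q$ have total length $O(\psi(j)\rho(q)^2/(j4^j))$. It remains to show that the sum of $\rho(q)^2$ over these fractions is $O(4^j|J|)$.

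Since $q\le2^j$ has at most $j$ prime factors,
$$\rho(q)^2\ll\sum_{d\mid q}\frac{2^{\omega(d)}}d,$$
where $d$ runs over squarefree products of primes at most $j$, and $\omega(d)$ is the number of prime factors of $d$. Distinct fractions whose denominators are multiples of $d$ and at most $2^j$ differ by at least $d4^{-j}$. So at most $3\cdot4^j|J|/d+1$ of them lie in $J'$. Summing over $d$ gives $O(4^j|J|+(\log j)^2)=O(4^j|J|)$.
\end{proof}

We now remove the sets $E_j$ and $B_j$ one scale at a time. The treatment of $E_j$ follows the method of Peres and Schlag \cite{PS}.

\begin{proof}[Proof of Theorem \ref{ThmDim}]
Let $J_0\subset[0,1]$ be a closed dyadic interval. Let $S\subset J_0$ be any set of Hausdorff dimension less than $1$ that contains the rational points of $J_0$. We will find $\a\in J_0\setminus S$ that lies in only finitely many of the sets $E_j\cup B_j$. By Lemma \ref{Dinf} and Theorem \ref{ThmCriterion}(2), $\cA_N(\a)$ is then Poissonian. Since $S$ is arbitrary, this proves the theorem.

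Fix $s$ with $\dim S<s<1$, and let $j_0$ be large in terms of $s$ and $J_0$. Cover $S$ by countably many intervals $Y$ with $0<|Y|\le\delta_{j_0+1}$ and $\sum|Y|^s\le1$. Let $S_j$ be the union of those with $\delta_{j+1}<|Y|\le\delta_j$. There are at most $\delta_{j+1}^{-s}$ of them. Every Farey arc of order $2^j$ has length at least $\delta_j$. So by \eqref{Bj}, the $j$-cells meeting $B_j\cup S_j$ have total length
\begin{equation}\label{negl}
O\big(j^{-\kappa(j)}+4^{-(1-s)j}\big).
\end{equation}

Put $F_j=J_0$ for $j\le j_0$. For $j>j_0$, let $F_j$ be the union of the $j$-cells in $F_{j-1}$ that do not meet $E_j\cup B_j\cup S_j$. With $C_1=2C_0+1$, we claim that
\begin{equation}\label{claim}
|F_j|\ge\big(1-C_1\psi(j)/j\big)\,|F_{j-1}|\qquad(j>j_0).
\end{equation}
Assume this for all smaller indices, and put $m=\lceil\log_2j\rceil+1$.

The set $F_{j-m}$ is a union of non-overlapping dyadic intervals of length at least $j4^{-j}$. Since $m\psi(j)/j\to0$, the inductive hypothesis gives $|F_{j-m}|\le2|F_{j-1}|$. By Lemma \ref{local}, the cells removed because of $E_j$ have total length at most
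$$C_0\frac{\psi(j)}j|F_{j-m}|\le2C_0\frac{\psi(j)}j|F_{j-1}|.$$

The inductive hypothesis also gives $|F_{j-1}|\ge|J_0|\,j^{-2C_1\psi(j)}$. We have $\kappa(j)=\psi(j)^2\to\infty$ and $\psi(j)\le(\log j)^{1/2}$. So if $j_0$ is large, \eqref{negl} is at most $|F_{j-1}|/j$. This proves \eqref{claim}.

The sets $F_j$ are therefore nonempty, compact and nested. Any point of their intersection has the required properties.
\end{proof}

\begin{remark}
If the Hardy--Littlewood conjecture holds in the uniform form \eqref{HL}, then all arcs of large order are $k$-regular. The proof of Lemma \ref{Dinf} then shows that $\cA_N(\a)$ is Poissonian for every badly approximable $\a$. We cannot prove this unconditionally.
\end{remark}

\subsection{Fractions with prime denominator}

\begin{proof}[Proof of Theorem \ref{ThmFarey}]
It suffices to treat nonnegative $f\in C^1_c(\R^k)$, supported in $[-C,C]^k$ say. Put $L=\log Q$, $n=|\cF_Q|$ and $\lambda=Q^2/n$. By the prime number theorem, $\lambda\sim2L$.

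A point $a/q\in\cF_Q$ is the left endpoint of a Farey arc $[a/q,a'/q']$ of order $Q$. Put $(x,y)=(q/Q,q'/Q)$. Every other reduced fraction is $(ua+va')/(uq+vq')$ for a unique primitive $w=(u,v)$ with $v\ne0$ and $\xi(w)>0$. Its denominator is $Q\xi(w)$, and its normalized displacement from $a/q$ is
$$\frac{nv}{q(uq+vq')}=\frac{\tau(w)}{\xi(w)}.$$
Hence
$$R_k(f;\cF_Q)=\frac1n\sum_\bw\sum_{(q,q')}G_\bw(q/Q,q'/Q).$$
Here $\bw$ is nondegenerate with $w_0=(1,0)$, and $(q,q')$ runs over the coprime pairs in $Q\Delta$ for which all of $u_iq+v_iq'$, $0\le i\le k$, are prime.

If $G_\bw(x,y)\ne0$, then $1\le|v_i|\le C\lambda x\xi(w_i)$ for $i\ge1$. So $x$ and all $\xi(w_i)$ lie in $[1/(C\lambda),1]$, and $u_i,v_i=O(L)$. Thus only $O(L^{2k})$ tuples $\bw$ occur. For each of them, $G_\bw$ is supported in the convex polygon in $\Delta$ defined by these bounds on $x$ and $\xi(w_i)$. On that polygon it has Lipschitz constant $L^{O(1)}$.

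All primes that occur have logarithm $(1+o(1))L$. For each $\bw$, the pairs at which some form is a proper prime power number $O(Q^{3/2})$. The pairs with $q$ prime and $q\mid q'$ number $O(QL)$. We may therefore drop the coprimality condition, and replace the condition of primality by the weight $L^{-k-1}\prod_i\Lambda(u_iq+v_iq')$.

Divide the unit square into squares of side about $L^{-B}$. On the $O(L^B)$ squares that meet the boundary of the polygon we use trivial bounds. On each square inside the polygon we replace $G_\bw$ by a constant and apply Proposition \ref{twovar}. For each $\bw$ the resulting error is
$$O\big(Q^2L^{O(1)-B}+Q^2L^{2B-A}\big),$$
where the exponent $O(1)$ depends only on $k$. Choosing first $B$ and then $A$ large, we obtain
$$R_k(f;\cF_Q)=(1+o(1))\frac\lambda{L^{k+1}}\int_\Delta\sum_\bw\SS(\bw)G_\bw(x,y)\,dx\,dy+o(1).$$
By Proposition \ref{Gal2} and $\lambda\sim2L$, this tends to $\int f$.
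\end{proof}

\appendix
\section{Singular series computations and estimates}

In both propositions we truncate the singular series, average the truncation by equidistribution, and bound the rest by moments.

\subsection{Truncation}
Put $\SS_T=\prod_{p\le T}\beta_p$ and $W=\prod_{p\le T}p$. The function $\SS_T$ is defined for all tuples, is $O((\log T)^{k+1})$, and depends only on the tuple modulo $W$. Fix $h_0=0$, or $w_0=(1,0)$, and let the other entries be independent and uniform modulo $W$. Then $\SS_T$ has mean $1$, directly from the definition of $\beta_p$.

\begin{lem}\label{trunc}
For a nondegenerate tuple, suppose that $\sum_{p>T}t_p/p\le Z_T\le Z_1$ for all $T\ge1$. Then $\SS,\SS_T\ll e^{Z_1}$, and for $T>2k+2$,
$$|\SS-\SS_T|\ll e^{3Z_1/2}\,(Z_T+1/T)^{1/2}.$$
\end{lem}

\begin{proof}
The first claim follows from \eqref{beta}. Also $\SS=\SS_Te^\vartheta$ with $\vartheta=\sum_{p>T}t_p/p+O(1/T)$. Hence $|\SS-\SS_T|\ll e^{Z_1}(Z_T+1/T)$. Finally, $Z_T+1/T\le e^{Z_1}$.
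\end{proof}

For $m\ne0$ put $\sigma_T(m)=\sum_{p\mid m,\,p>T}1/p$. For any set $\mathcal P$ of primes and $s>0$,
\begin{equation}\label{expand}
\exp\Big(s\sum_{p\mid m,\ p\in\mathcal P}\frac1p\Big)\le\sum_{d\mid m}\frac{e^{s\omega(d)}}d,
\end{equation}
where $d$ runs over squarefree products of primes in $\mathcal P$. Suppose that a finite family of nonzero integers $m$ has at most $K/d$ members divisible by $d$, for every $d\ge1$. Then it follows that
\begin{equation}\label{family}
\sum_me^{s\sigma_1(m)}\ll_sK,\qquad\sum_m\sigma_T(m)\ll K/T.
\end{equation}

\subsection{Computations for multiples of $\a$}

\begin{proof}[Proof of Proposition \ref{Gal1}]
\textbf{Step 1: a basis.} Let $e,e'$ be a reduced basis of $\Gamma$. Thus $e$ is a shortest nonzero vector and $|e||e'|\asymp1/\ell$. The integers $b=h(e)$ and $b'=h(e')$ are coprime, because $h:\Gamma\to\Z$ is onto. Nonzero vectors with $h=0$ have length at least $P$, so we may assume $b>0$.

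Put $U=1/|e|$ and $V=\ell|e|$. Write $e=(b/N,P(b\a-m))$. The fraction $m/b$ is reduced, so
\begin{equation}\label{UV}
V\ge\max\{b/P,\ N|b\a-m|\}\ge\rho(b)D(\a,N),\qquad U\gg\ell^{1/2},\qquad UV=\ell.
\end{equation}
In particular $|e|\le|e'|\ll1/V\to0$. The points of $\Gamma$ in any fixed ball lie in a set
$$\mathcal B=\{ue+ve':|u|\le CU,\ |v|\le CV\},$$
with $C$ depending on the ball. This set is bounded and has $\asymp\ell$ elements, which proves the first claim. Choose $C$ so that $\mathcal B^k$ contains all points of $\Gamma^k$ in the support of $F$.

\textbf{Step 2: the truncated series.} For fixed $T$, the lattice $W\Gamma$ has a fundamental domain whose diameter tends to zero. The map $h$ sends $\Gamma/W\Gamma$ onto $\Z/W\Z$ with fibers of equal size. Taking Riemann sums on each coset gives $\ell^{-k}\sum F\,\SS_T\to\int F$. Degenerate tuples number $O(\ell^{k-1})$ and do not affect this.

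Let $\E$ denote the average over $\mathcal B^k$, with degenerate tuples contributing zero. It remains to show that
\begin{equation}\label{goal}
\lim_{T\to\infty}\limsup_{N\to\infty}\E|\SS-\SS_T|=0.
\end{equation}

\textbf{Step 3: a majorant.} Write $\gamma_i=u_ie+v_ie'$, with $\gamma_0=0$. Put
$$h_{ij}=h(\gamma_i)-h(\gamma_j)=(u_i-u_j)b+(v_i-v_j)b'.$$
For a nondegenerate tuple, $0<|h_{ij}|\ll N$ when $i\ne j$. Let $r$ be the number of distinct values among $v_0,\dots,v_k$.

If $p\mid b$, then $\nu_p$ is the number of residues modulo $p$ among the $v_i$. So $t_p$ is at most $k+1-r$ plus the number of pairs $i<j$ with $v_i\ne v_j$ and $p\mid v_i-v_j$. Since $\sum_{p\mid b}1/p\le\log\rho(b)$, Lemma \ref{trunc} applies with
$$Z_T=(k+1-r)\log\rho(b)+Z'_T+Z''_T,$$
where
$$Z'_T=\sum_{i<j,\ v_i\ne v_j}\sigma_T(v_i-v_j),\qquad Z''_T=\sum_{i<j}\ \sum_{p>T,\ p\nmid b,\ p\mid h_{ij}}\frac1p.$$

\textbf{Step 4: moments.} Fix all the $v_i$, and let $\E_u$ be the average over the $u_i$. The primes above $\log N$ contribute $O(1/\log\log N)$ to $Z''_T$, since $h_{ij}$ has $O(\log N/\log\log N)$ such factors. If $d$ is coprime to $b$, the condition $d\mid h_{ij}$ confines $u_j$ to one class modulo $d$. So it has probability at most $1/d+O(1/U)$. Apply H\"older's inequality over the pairs $i<j$, and then \eqref{expand} with the primes $p\le\log N$ not dividing $b$. This gives
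$$\E_u\,e^{sZ''_1}\ll1+\frac{(\log\log N)^{O(1)}}U\ll1.$$
The same probability bound gives $\E_uZ''_T\ll1/T+o(1)$. Both estimates are uniform in the $v_i$.

Next we average over the $v_i$. There are $O(1)$ partitions of $\{0,\dots,k\}$ into $r$ classes on which $v_i$ is constant. For each partition, $r-1$ values are free. A nonzero difference of two of them, or of one of them and $v_0$, is divisible by $d$ for only $O(V/d)$ choices of one variable. So \eqref{family} and H\"older's inequality give, for $1\le r_0\le k+1$,
$$\E\big[e^{sZ'_1}1_{r=r_0}\big]\ll V^{-(k+1-r_0)},\qquad\E Z'_T\ll1/T.$$

By the first part of Lemma \ref{trunc} and \eqref{UV}, the tuples with $r\le k$ contribute to $\E(\SS+\SS_T)$ at most a constant times
$$\sum_{r\le k}\big(\rho(b)/V\big)^{k+1-r}\ll1/D(\a,N)\to0.$$
For the tuples with $r=k+1$, use the second part of the lemma and the Cauchy--Schwarz inequality. They contribute $O\big((1/T+o(1))^{1/2}\big)$ to $\E|\SS-\SS_T|$. This proves \eqref{goal}.
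\end{proof}

\subsection{Computations for fractions}

\begin{proof}[Proof of Proposition \ref{Gal2}]
Let $f$ be supported in $[-C,C]^k$. Only vectors in the triangle
$$\mathcal T=\{w=(u,v):0<\xi(w)\le1,\ |v|\le C\lambda x\xi(w)\}$$
occur, and $w_0\in\mathcal T$. Each value of $v$ allows at most $2/x$ values of $u$. So $\mathcal T$ contains $O(\lambda)$ integer vectors with $v\ne0$, uniformly in $(x,y)$.

\textbf{Step 1: the truncated series.} Fix $T$, and fix $(x,y)$ with $y/x$ irrational. Let $w$ run over a residue class modulo $W$, with $v\ne0$. By Weyl's theorem, the points $(\xi(w),\tau(w))$ equidistribute in the plane with density $\lambda/W^2$ as $\lambda\to\infty$. Summing over all tuples with $v_1,\dots,v_k\ne0$, we get
$$\lambda^{-k}\sum_\bw\SS_T(\bw)G_\bw(x,y)\longrightarrow\int_{(0,1]^k}\int_{\R^k}f\Big(\frac{\tau_1}{\xi_1},\dots,\frac{\tau_k}{\xi_k}\Big)\,d\tau\,d\xi=2^{-k}\int f.$$
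By bounded convergence, the integral over $\Delta$ tends to $2^{-k-1}\int f$.

\textbf{Step 2: degenerate tuples.} Two primitive vectors in $\mathcal T$ are proportional only if they are equal. This accounts for $O(\lambda^{k-1})$ tuples.

If some $w_i$ is imprimitive and $\SS_T\ne0$, then $w_i=g\,(u',v')$ with an integer $g>T$. Here $0<|v'|\le C\lambda/g$ and $0<u'x+v'y\le1/g$. For fixed $x$ and $v'$, the number of such $u'$ has integral $1/g$ over $y\in(1-x,1]$, since $v'y$ runs through $|v'|$ full periods modulo $x$. So the number of these vectors, integrated over $\Delta$, is $O(\lambda/T)$. The corresponding tuples contribute $O((\log T)^{k+1}/T)$ to the normalized integral.

\textbf{Step 3: the tail.} Let $w=(u,v)$ and $w'=(u',v')$ be distinct primitive vectors in $\mathcal T$. Then
$$0<|\det(w,w')|=x^{-1}|\xi(w)v'-\xi(w')v|\le2C\lambda\xi(w).$$
Given $w$, the vectors $w'$ with a prescribed determinant differ by multiples of $w$. So at most $2/\xi(w)$ of them lie in $\mathcal T$. Hence, for each $w$ and $d$, at most $8C\lambda/d$ vectors $w'$ satisfy $d\mid\det(w,w')$.

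Lemma \ref{trunc} applies with $Z_T=\sum_{i<j}\sigma_T(\det(w_i,w_j))$. By \eqref{family} and H\"older's inequality, the sums over nondegenerate tuples in $\mathcal T$ satisfy
$$\sum_\bw e^{3Z_1}\ll\lambda^k,\qquad\sum_\bw Z_T\ll\lambda^k/T.$$
So $\lambda^{-k}\sum_\bw|\SS-\SS_T|\ll T^{-1/2}$, uniformly in $(x,y)$. Letting $\lambda\to\infty$ and then $T\to\infty$ finishes the proof.
\end{proof}

\end{document}
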